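\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ind}{\operatorname{ind}}

\title{A sharp threshold for unique generation of semigroup ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We locate the point at which the ideal of a numerical semigroup with $r$ random generators in $[1,N]$ acquires a unique minimal system of binomial generators. Put $\kappa=N^{1/(r-1)}$, and let $r$ and $\kappa/r$ tend to infinity. The probability of uniqueness jumps from $0$ to $1$ at $\kappa=2e^2r^2/\log^2r$. For $\kappa\le e^{\sqrt r}$, a minimal system typically has $(1+o(1))\binom{2r-3}{r-1}$ elements, almost all of them indispensable. We also show that, for fixed $r>2d$, almost every positive $d\times r$ integer matrix defines a generic toric ideal.
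\end{abstract}

\maketitle

\section*{Introduction}

The relations among the generators $a_1,\dots,a_r$ of a semigroup $\A\subseteq\N^d$ form a binomial ideal $I_\A$ in $r$ variables. Its minimal systems of binomial generators are the minimal presentations of semigroup theory and the minimal Markov bases of Algebraic Statistics. There may be many of them.

The question of when there is only one was raised in Statistics \cite{TA}. It led to the notion of an indispensable binomial, one that occurs in every system of binomial generators \cite{OH}. Charalambous, Katsabekis and Thoma \cite{CKT} and Ojeda and Vigneron-Tenorio \cite{OV} characterized these binomials, and thereby gave tests for uniqueness that apply to any given semigroup. Several special families are classified in \cite{GO}. The generic lattice ideals of Peeva and Sturmfels \cite{PS}, those generated by binomials involving every variable, always pass the tests. The name is supported by a theorem of B\'ar\'any and Scarf \cite{BS}, which says that they are dense, up to scaling, in the space of lattices.

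These results do not say whether uniqueness is the rule or the exception among semigroups with generators of a given size. The typical number of relations is a similar question. A numerical semigroup with three generators has at most three minimal relations \cite{Her}, while with four or more generators there is no bound \cite{Bre}.

We study both questions for $a_1,\dots,a_r$ chosen independently and uniformly from $\{1,\dots,N\}$. This is the classical setting for the statistics of the Frobenius number \cite{BoS,Mar,AHH,Str}. Other random models appear in \cite{DOW,KMS}, and thresholds for genericity of random monomial ideals in \cite{DHKS}. We know of no earlier result on the probability of uniqueness.

The relevant parameter is $\kappa=N^{1/(r-1)}$, the order of magnitude of the exponents in a minimal generator of $I_\A$. Section \ref{S2} contains the main tool, a moment estimate for the number of monomials of a given degree. It is a discrete counterpart of Rogers' mean value method for random lattices \cite{Rog1,Sod}. In Section \ref{S3} we prove that uniqueness sets in sharply at
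\[
\kappa=\frac{2e^2r^2}{\log^2r}
\]
(Theorem \ref{Threshold}). In Section \ref{S4} we show that, for $\kappa\le e^{\sqrt r}$, the number of minimal relations is asymptotic to $\binom{2r-3}{r-1}$, whatever the value of $N$ (Theorem \ref{Count}). In that range the ideal is typically not generic, so uniqueness appears long before genericity. Both theorems assume $\kappa/r\to\infty$; smaller values of $N$ are not treated. Section \ref{S5} deals with a fixed number of generators in any dimension (Theorem \ref{Fixed}). A small example of the obstruction to uniqueness closes the paper.

\section{Preliminaries: Forks and the random model}\label{S1}

Let $I_\A$ be the kernel of $\Bbbk[X_1,\dots,X_r]\to\Bbbk[\A]$, $X_i\mapsto t^{a_i}$, where $\Bbbk$ is a field. We identify a monomial with its exponent vector $u\in\N^r$, and call $u\cdot a=\sum u_ia_i$ its degree. Let $\nabla_b$ be the simplicial complex of the sets of monomials of degree $b$ that have a common variable. We use the following facts \cite{Eli,BCMP,CKT,OV}.
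\begin{itemize}
\item If $\nabla_b$ has $k\ge1$ components, every minimal system has $k-1$ binomials of degree $b$. The degree $b$ is called \emph{minimal} if $k\ge2$.
\item A binomial is indispensable if and only if its two monomials are coprime and are the only ones of their degree.
\item The minimal system is unique, up to scalars, if and only if it consists of indispensable binomials.
\end{itemize}

Call $b$ \emph{filled} if some monomial of degree $b$ involves all the variables. Then $\nabla_b$ is connected, and every element of $b+\A$ is filled too.

\begin{definition}
A \emph{fork} is a triple $(v,u,u')$ of distinct monomials of the same minimal degree such that $v$ is coprime to $u$ and to $u'$.
\end{definition}

\begin{lemma}\label{Forks}
The ideal $I_\A$ has a unique minimal system of binomial generators if and only if there is no fork. The number of elements of a minimal system that are not indispensable is at most the number of forks.
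\end{lemma}

\begin{proof}
The elements in question are those whose degree contains at least three monomials, and the degree of a fork is of this kind. In such a degree, all components but at most one have two vertices outside them. Each of these components supplies the monomial $v$ of a fork.
\end{proof}

Until the end of Section \ref{S4}, the $a_i$ are independent and uniform in $\{1,\dots,N\}$, and
\[
r\to\infty,\qquad \kappa=N^{1/(r-1)},\qquad \kappa/r\to\infty .
\]
We write \emph{whp} for ``with probability tending to $1$'', and $(n)_k=n(n-1)\cdots(n-k+1)$. The positive constants $c,C$ may change from line to line.

We first reveal the approximate size of each generator. Put $\delta=\max\{r^{-3/2},(r\kappa)^{-1/2}\}$, so that $\delta r\to0$ and $\delta\kappa\to\infty$. Let $\alpha_i$ be the least number of the form $N(1+\delta)^{-k}$, $k\in\N$, with $\alpha_i\ge a_i$. Call the index $i$ \emph{large} if $\alpha_i\ge N/100$. By the law of large numbers and a union bound, whp at least $0.98r$ indices are large and
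\[
\min\alpha_i\ge N/r^2,\qquad \sum\alpha_i=(\tfrac12+o(1))rN,\qquad \Big(\prod\alpha_i\Big)^{1/r}=(e^{-1}+o(1))N .
\]
We condition on such a vector $\alpha$; all estimates are uniform in it. The $a_i$ remain independent, and $a_i$ is uniform on an interval of $H_i\ge\delta\alpha_i/3\ge N/r^4$ integers. The \emph{weight} $\wt(u)=u\cdot\alpha$ of a monomial lies between $u\cdot a$ and $(1+\delta)\,u\cdot a$. Define
\[
x=\Big((r-1)!\prod\alpha_i\Big)^{1/(r-1)},\qquad \lambda(y)=(y/x)^{r-1},\qquad p_i=r\alpha_i/x,\qquad \omega=r\sum p_i .
\]
Then $p_i=O(1/\kappa)$ for all $i$, $p_i\asymp1/\kappa$ for large $i$, and
\begin{equation}\label{scale}
x=(e^{-2}+o(1))\,rN\kappa,\qquad \omega=(\tfrac12e^2+o(1))\,r^2/\kappa .
\end{equation}

For a set $S$ of indices let $U(S,y)=\{u\in\N^S:\wt(u)\le y\}$ and $V_S(y)=y^{|S|}/(|S|!\prod_{i\in S}\alpha_i)$. Attaching a unit cube to each lattice point gives
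\begin{equation}\label{cubes}
\begin{gathered}
V_S(y)\le\#U(S,y)\le V_S(y+|S|N),\\
V_S(y-|S|N)\le\#\{u\in U(S,y):u_i>0\text{ for all }i\in S\}\le V_S(y).
\end{gathered}
\end{equation}
For $y\asymp x$, all these quantities equal $(1+o(1))V_S(y)$, because $r/\kappa\to0$. The same is true if $y$ is replaced by $y^{\pm}=(1\pm2\delta)y$.

We shall often choose a large index $\pi$, the \emph{pivot}, and condition also on $m=a_\pi$. For a set $Q$ of $j$ indices with $\pi\notin Q$, put
\[
U_Q(y)=U(\{1,\dots,r\}\setminus(Q\cup\{\pi\}),y),\qquad \mu_Q(y)=\#U_Q(y)/m .
\]
For $y\asymp x$ we have
\begin{equation}\label{mu}
\mu_Q(y)=(1+o(1))\,\lambda(y)\,(r-1)_j\prod_{i\in Q}(\alpha_i/y).
\end{equation}

The pivot turns equations into congruences. Let $v$ have support $Q$ and weight $y$. A monomial of degree $v\cdot a$ is determined by its coordinates other than $\pi$. These form a vector $u\in U_\emptyset(y^+)$ with $u\cdot a\equiv v\cdot a\pmod m$, and $u\in U_Q(y^+)$ if the monomial is coprime to $v$. Conversely, every $u\in U_\emptyset(y^-)$ satisfying the congruence has $u\cdot a<v\cdot a$. It therefore comes from a monomial of degree $v\cdot a$ divisible by $X_\pi$.

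\section{Monomials of a given degree and random congruences}\label{S2}

Fix a pivot and an integer $s\ge1$; constants may depend on $s$. Let $U$ be an integer matrix with $s$ rows and with columns $U_i$, $i\ne\pi$. Call $U$ \emph{bounded} if its entries have absolute value at most $\kappa^4$. If $U$ has rank $s$, let $\ind U$ be the index in $\Z^s$ of the group generated by its columns. Call $U$ \emph{good} if it contains at least $\gamma r$ disjoint blocks, each made of $\beta$ columns with large indices, such that every block generates $\Z^s$ and satisfies
\begin{equation}\label{cond}
\max_{i\in\text{block}}|\theta\cdot U_i|\ge\gamma\kappa\|\theta\|_\infty\qquad\text{for all }\theta\in\mathbb R^s .
\end{equation}
The constants $\beta,\gamma>0$ are chosen in Lemma \ref{Matrix}.

\begin{lemma}\label{Congr}
Let $U$ be bounded of rank $s$, let $b\in\Z^s$, and let $P$ be the probability that $\sum_{i\ne\pi}a_iU_i\equiv b\pmod m$. Then
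\begin{itemize}
\item[(a)] $P\le2r^{4s}(\ind U)\,m^{-s}$;
\item[(b)] $P=(1+O(e^{-r}))\,m^{-s}$ if $U$ is good.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose a set $J$ of $s$ independent columns, and let $\Gamma$ be the quotient of $(\Z/m)^s$ by them. Its order is at most $\kappa^{5s}$. The congruence is solvable in $(a_i)_{i\in J}$ exactly when $\sum_{i\notin J}a_iU_i=b$ in $\Gamma$. It then has $|\Gamma|$ solutions modulo $m$, and since $H_i\le m$, each has probability at most $(r^4/m)^s$.

The distribution of $(a_i)_{i\notin J}$ modulo $|\Gamma|$ is at most $(1+|\Gamma|r^4/N)^r\le2$ times the uniform one. Under the uniform one, the sum is uniform on a subgroup of $\Gamma$ of index at most $\ind U$. So the congruence is solvable with probability at most $2\ind U/|\Gamma|$.

(b) Write $\|t\|$ for the distance from $t$ to $\Z$. By Fourier inversion,
\[
|m^sP-1|\le\sum_{k\ne0}\ \prod_{i\neq\pi}\min\Big\{1,\frac1{2H_i\|\theta\cdot U_i\|}\Big\},
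\]
where $\theta=k/m\in(-\frac12,\frac12]^s$ and $k\in\Z^s$.

Consider one block. Each unit vector is an integer combination of its columns with coefficients of size $\kappa^{O(1)}$: reduce the coefficients outside a nonzero maximal minor modulo that minor, and apply Cramer's rule. Suppose that $\|\theta\cdot U_i\|\le\kappa^{-C}$ throughout the block. Then $\|\theta\|_\infty\le\kappa^{-C+O(1)}$. For $C$ large this gives $|\theta\cdot U_i|<\frac12$, so $\|\theta\cdot U_i\|=|\theta\cdot U_i|$ and \eqref{cond} applies. As $H_i\ge\delta N/300$ for large $i$, every block contributes a factor at most
\[
\max\{\kappa^Cr^4/N,\ C/(\delta\kappa\|k\|_\infty)\}.
\]
Therefore
\[
|m^sP-1|\le m^s(\kappa^Cr^4/N)^{\gamma r}+\sum_{k\ne0}\big(C/(\delta\kappa\|k\|_\infty)\big)^{\gamma r}=O(e^{-r}).\qedhere
\]
\end{proof}

A variable $\xi\in\N$ is \emph{geometric of rate} $\rho$ if $\Pr(\xi\ge k)=e^{-\rho k}$ for $k\in\N$. Suppose that $\rho\asymp1/\kappa$. Then $\xi$ lies in a given class modulo $t$ with probability at most $1/t+O(1/\kappa)$, and in a given interval of length $\ell$ with probability $O((\ell+1)/\kappa)$. If $\Lambda\subset\Z^s$ has index $q$, some unit vector has order at least $q^{1/s}$ modulo $\Lambda$. Hence a vector $\xi$ of $s$ independent variables of this kind satisfies
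\begin{equation}\label{sub}
\Pr(\xi\in\Lambda)\le q^{-c}\qquad\text{whenever }2\le q\le\kappa^{O(1)} .
\end{equation}

\begin{lemma}\label{Matrix}
Let $G$ be a set of at least $r/4$ large indices other than $\pi$. Let $U$ be a random matrix whose entries in the columns of $G$ are independent and geometric of rates $\asymp1/\kappa$. For suitable $\beta$ and $\gamma$,
\begin{itemize}
\item[(a)] $U$ is good with probability $1-O(e^{-cr})$;
\item[(b)] for $q\ge2$, the probability that $U$ is bounded of rank $s$ with $\ind U=q$ is at most $q^{-cr}$.
\end{itemize}
\end{lemma}

\begin{proof}
There are at most $q^{s^2}$ subgroups of index $q$ in $\Z^s$, and a bounded matrix of rank $s$ has index at most $\kappa^{5s}$. So (b) follows from \eqref{sub}.

A bounded block that does not generate $\Z^s$ lies in a subgroup of index between $2$ and $\kappa^{5s}$. This has probability at most $\sum_{q\ge2}q^{s^2-c\beta}$, which is below $1/8$ for large $\beta$. A block is unbounded with probability $o(1)$. Its first $s$ columns, divided by $\kappa$, are within $1/\kappa$ of independent exponential variables of rates $\asymp1$. So \eqref{cond} holds with probability at least $3/4$ if $\gamma$ is small. Thus disjoint blocks in $G$ qualify independently, each with probability at least $1/2$, and Chernoff's bound gives (a).
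\end{proof}

Now fix a set $Q_0$ of at most $2r/3$ indices, with $\pi\notin Q_0$. The set $G$ of large indices outside $Q_0\cup\{\pi\}$ has at least $r/4$ elements. For $l=1,\dots,s$, fix
\[
Q_l\subseteq Q_0,\qquad y_l\in[0.99x,1.01x],\qquad v_l\in U(Q_0,1.01x),\qquad b_l\in\Z .
\]
Write $\mathcal U_l=U_{Q_l}(y_l)$ and $\mu_l=\mu_{Q_l}(y_l)$. For a tuple $(u_l)\in\prod\mathcal U_l$ put $h_l=u_l-v_l$. The tuple is a \emph{solution} if $h_l\cdot a\equiv b_l\pmod m$ for all $l$. Except in Lemma \ref{Cover}, we take $b_l=0$.

\begin{proposition}\label{Moments}
Let $\mathcal T\subseteq\prod\mathcal U_l$ and $0\le k\le s$. Assume that, for every tuple in $\mathcal T$, the $h_l$ are nonzero and distinct and $h_1,\dots,h_k$ are linearly independent. If $k<s$, assume also that $\wt(v_l)\ge0.99x$ for all $l$. Then the expected number of solutions in $\mathcal T$ is
\[
\frac{\#\mathcal T}{m^s}+O\Big(e^{-cr}\prod_{l\le k}\mu_l\prod_{l>k}(1+\mu_l)\Big).
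\]
\end{proposition}

\begin{proof}
We first compare the uniform law on $U(S,y)$, for $|S|\ge r/4$ and $y\in[0.99x,1.01x]$, with the \emph{geometric law}. In the latter, the coordinates are independent and geometric of rates $\rho_i=|S|\alpha_i/y\in[p_i/5,2p_i]$. Since $\sum\rho_i=o(1)$, each point of $U(S,y)$ has geometric probability at least $(1-o(1))e^{-|S|}\prod\rho_i$. By \eqref{cubes} and Stirling's formula, the uniform law is at most $O(\sqrt r)$ times the geometric one.

For tuples in $\prod\mathcal U_l$, the matrix $U$ with rows $h_l$ is bounded, and $h_l$ agrees with $u_l$ on $G$. Let $B\subseteq\{1,\dots,s\}$ be nonempty, and let $\mathcal E\subseteq\prod_{l\in B}\mathcal U_l$ have geometric probability $\theta$. By Lemma \ref{Matrix}(b), the square of the index has bounded expectation on bounded matrices of full rank. So Lemma \ref{Congr}(a) and the Cauchy--Schwarz inequality give
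\begin{equation}\label{CS}
\E\,\#\{\text{solutions in $\mathcal E$ with $(h_l)_{l\in B}$ independent}\}\le r^{O(1)}\theta^{1/2}\prod_{l\in B}\mu_l .
\end{equation}

By Lemma \ref{Matrix}(a), all but $O(e^{-cr}\prod\#\mathcal U_l)$ tuples of $\mathcal T$ have a good matrix. By Lemma \ref{Congr}(b), the good ones give the main term. The other tuples of rank $s$ contribute $O(e^{-cr}\prod\mu_l)$, by \eqref{CS}.

For a tuple of smaller rank, choose a basis $(h_n)_{n\in B}$ with $B\supseteq\{1,\dots,k\}$, and write $h_l=\sum_{n\in B}f_{ln}h_n$ for $l\notin B$. The tuple is determined by $(u_n)_{n\in B}$ and the rational matrix $f$. Let $q$ be the least common denominator of $f$, and let $t=\max\{q,|f_{ln}|\}$. By Cramer's rule $t\le\kappa^{5s}$. There are $t_0^{O(1)}$ matrices $f$ with $t\le t_0$.

Let $\mathcal E_f$ be the set of $(u_n)_{n\in B}$ that $f$ extends to a tuple of $\mathcal T$. We claim that its geometric probability is at most $(2t)^{-cr}$. Summing \eqref{CS} over $B$ and $f$ then finishes the proof. Note that $u_{l,i}=\sum_nf_{ln}u_{n,i}$ for $i\in G$.

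If $q\ge2$, integrality confines each column in $G$ to a subgroup of index between $q$ and $q^s$. By \eqref{sub}, the probability is at most $q^{-cr}$.

Next suppose that some $|f_{ln}|$ exceeds a large constant. The bound on $\wt(u_l)$ forces $0\le u_{l,i}\le C\kappa$ for at least half of the $i\in G$. For each $i$ this has probability $O(1/|f_{ln}|+1/\kappa)$. So the probability is at most $2^r(C/|f_{ln}|+C/\kappa)^{r/8}\le|f_{ln}|^{-cr}$.

There remain finitely many integer matrices $f$. Fix a row $l$. If it has a negative entry, then for each $i\in G$ the inequality $u_{l,i}\ge0$ fails with probability at least $c$, and the claim follows. Otherwise the row has sum $F\ge2$, because the $h_l$ are nonzero and distinct. Put $\tau=\sum_nf_{ln}v_n-v_l$. The condition $u_l\ge0$ says that $\sum_nf_{ln}u_n\ge\tau$, and
\[
\sum_ip_i\tau_i=r\wt(\tau)/x\ge(0.99F-1.01)r\ge0.97r .
\]
Hence the indices with $p_i\tau_i\ge\frac12$ contribute at least $0.47r$ to this sum. For each of them,
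\[
\Pr\Big(\sum_nf_{ln}u_{n,i}\ge\tau_i\Big)\le1-\big(1-e^{-p_i\tau_i/(5F)}\big)^s\le e^{-cp_i\tau_i}.
\]
These events are independent, so the probability is at most $e^{-cr}$.
\end{proof}

Let $W_v$ be the number of monomials of degree $v\cdot a$ that are coprime to $v$.

\begin{corollary}\label{Empty}
Let $v$ have support $Q$, with $|Q|\le2r/3$, and weight $y\in[0.995x,1.005x]$. For $k=0,1,2$,
\[
\E\big[(W_v)_k\,;\ v\cdot a\text{ is not filled}\big]=O\Big(\mu_Q(y)^k\big((1+\lambda(y))^{-3}+e^{-cr}\big)\Big).
\]
\end{corollary}

\begin{proof}
Let $W\ge W_v$ count the $u\in U_Q(y^+)$ with $u\cdot a\equiv v\cdot a$, and put $\mu=\mu_Q(y^+)$. Let $\mathcal Z$ be the set of $z\in U_\emptyset(y^-)$ whose $r-1$ coordinates are all positive. Let $Z$ count the $z\in\mathcal Z$ with $z\cdot a\equiv v\cdot a$, and put $\nu=\#\mathcal Z/m=(1+o(1))\lambda(y)$. If $v\cdot a$ is not filled, then $Z=0$.

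Two distinct vectors $u-v$ and $u'-v$ are independent, since they have the same nonzero restriction to $Q$. The vectors $z-v$ are nonzero and differ from them. So Proposition \ref{Moments} gives
\[
\E\,(W)_k(Z)_i=\mu^k\big(\nu^i+O(e^{-cr}(1+\nu)^i)\big),\qquad 0\le i\le6 .
\]
For $\nu\le1$, the case $i=0$ suffices. For $\nu>1$, recall that a Poisson variable of mean $\nu$ has factorial moments $\nu^i$ and sixth central moment $O(\nu^3)$. Hence $\E\,(W)_k(Z-\nu)^6=O(\mu^k(\nu^3+e^{-cr}\nu^6))$. Now divide by $\nu^6$.
\end{proof}

\section{The threshold for uniqueness}\label{S3}

We begin by bounding the minimal degrees.

\begin{lemma}\label{Net}
For each $\eta\in(0,0.001)$ there is $\varepsilon\in(0,\eta]$ such that whp every monomial of minimal degree has weight at most $3x/\varepsilon$, and has weight at most $(1+3\eta)x$ if it involves at most $\varepsilon r$ variables.
\end{lemma}

\begin{proof}
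Put $\ell_i=\lceil1/p_i\rceil$, so that $\ell_i\alpha_i=(1+o(1))x/r$, and put $t=\lceil(1+\eta)r\rceil$. Consider the monomials $(n_i\ell_i)_i$ with $\sum n_i=t$ and with at most $\varepsilon r$ nonzero $n_i$. There are at most $e^{\varepsilon'r}$ of them, where $\varepsilon'\to0$ as $\varepsilon\to0$. Each has weight $(1+\eta+o(1))x$. By Corollary \ref{Empty} with $k=0$, its degree is filled except with probability $O(e^{-\eta r}+e^{-cr})$. So for small $\varepsilon$, whp all their degrees are filled.

Let $v$ involve at most $\varepsilon r$ variables and have weight at least $(1+3\eta)x$. Then $\sum\lfloor v_i/\ell_i\rfloor\ge(1+3\eta-o(1))r-\varepsilon r\ge t$. So $v$ is divisible by one of the monomials above, and its degree is filled. Finally, a monomial of weight more than $3x/\varepsilon$ is divisible by such a $v$: keep its $\lfloor\varepsilon r\rfloor$ heaviest coordinates.
\end{proof}

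To sum over monomials, we sort them by weight. Put $k_0=-\lceil\log r\rceil$, $y_k=(1+1/r)^kx$ and $\lambda_k=\lambda(y_k)$. The $\lambda_k$ form a geometric progression of ratio $e-o(1)$, and $\lambda_{k_0}\asymp1/r$. For $|Q|=j\le2r/3$, let $n_k(Q)$ count the monomials of support $Q$ and weight in $(y_{k-1},y_k]$ if $k>k_0$, or of weight at most $y_{k_0}$ if $k=k_0$. For $k>k_0$ and $y_k\le1.005x$, \eqref{cubes} gives $n_k(Q)\asymp(j/r)V_Q(y_k)$, because $jN/y_k=o(1/r)$. Together with \eqref{mu}, this yields
\begin{equation}\label{slice}
\begin{gathered}
n_k(Q)\mu_Q(y_k)\asymp T_j\lambda_k\quad(k>k_0),\qquad n_{k_0}(Q)\mu_Q(y_{k_0})=O(T_j/j),\\
\text{where }T_j=\binom{r-2}{j-1}.
\end{gathered}
\end{equation}
For $v$ in the class $k_0$ and $i=1,2$, Proposition \ref{Moments} with $k=s=i$ gives $\E(W_v)_i=O(\mu_Q(y_{k_0})^i)$. For the other classes we use Corollary \ref{Empty}.

From now on, $\eta$ is fixed with $7\eta$ smaller than the constant $c$ of Corollary \ref{Empty}. Then $\sum\lambda_k^2e^{-cr}=o(1)$, where the sum runs over the classes that contain weights at most $(1+3\eta)x$.

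\begin{proposition}\label{FewForks}
The expected number of forks, on the event of Lemma \ref{Net}, is at most $O(r^{-1}\omega'e^{2\sqrt{\omega'}})+o(1)$, where $\omega'=(1+o(1))\omega$.
\end{proposition}

\begin{proof}
Let $Q$ be the support of the monomial $v$ of a fork, and let $j=|Q|$.

Suppose first that $j\le\varepsilon r$. By \eqref{mu}, $\mu_Q(y_k)\le2\lambda_k\prod_{i\in Q}p_i'$, where $p_i'=p_ix/y_{k_0}=(1+o(1))p_i$. By \eqref{slice} and the estimates after it, the expected number of forks with this $Q$ is
\[
O\Big(T_j\prod_{i\in Q}p_i'\,\Big(1+\sum_k\lambda_k^2\big((1+\lambda_k)^{-3}+e^{-cr}\big)\Big)\Big)=O\Big(T_j\prod_{i\in Q}p_i'\Big).
\]
Put $\omega'=r\sum p_i'$. Since $T_j\le r^{j-1}/(j-1)!$, the sum over $Q$ is at most a constant times
\[
\frac1r\sum_{j\ge1}\frac{\omega'^{\,j}}{j!\,(j-1)!}\le\frac{\omega'}r\,e^{2\sqrt{\omega'}}.
\]

Now let $j>\varepsilon r$. Here we use no pivot. By \eqref{cubes}, $\#U(S,3x/\varepsilon)\le e^{O(r)}\prod_{i\in S}p_i^{-1}$ for every $S$. Moreover $\prod_{i=1}^rp_i^{-1}=x(r-1)!/r^r\le x$. So the number of candidate triples for $Q$ is at most $e^{O(r)}x^2\prod_{i\in Q}p_i$. The equations $(u-v)\cdot a=(u'-v)\cdot a=0$ are independent, so they hold with probability at most $(r^4/N)^2$. By \eqref{scale}, the total over all such $Q$ is at most $e^{O(r)}\kappa^{2-\varepsilon r}=o(1)$.
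\end{proof}

\begin{theorem}\label{Threshold}
Let $a_1,\dots,a_r$ be independent and uniform in $\{1,\dots,N\}$, where $r\to\infty$ and $\kappa=N^{1/(r-1)}$ satisfies $\kappa/r\to\infty$. Fix $\sigma>0$. The probability that $I_\A$ has a unique minimal system of binomial generators tends to
\begin{itemize}
\item[(a)] $1$, if $\kappa\ge(2e^2+\sigma)\,r^2/\log^2r$;
\item[(b)] $0$, if $\kappa\le(2e^2-\sigma)\,r^2/\log^2r$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By \eqref{scale}, $2\sqrt{\omega'}\le(1-\sigma')\log r$ for some $\sigma'>0$. By Proposition \ref{FewForks}, whp there is no fork, and Lemma \ref{Forks} applies.

(b) Put $j=\lfloor\frac12\log r\rfloor$. By \eqref{scale}, $\omega\ge(1+\sigma')j^2$ for some $\sigma'>0$. Fix a pivot. Choose $k>k_0$ with $\lambda_k\asymp1/\log r$. Let $\mathcal V$ be the set of monomials of weight in $(y_{k-1},y_k]$ that involve exactly $j$ variables, none of them $X_\pi$. As $\kappa\le r^2$, we have $\#\mathcal V\le e^{O(\log^2r)}$. So an error $O(e^{-cr})$ for each element, or each pair of elements, of $\mathcal V$ adds up to $o(1)$.

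For $v\in\mathcal V$ of support $Q$, let $W'_v$ count the $u\in U_Q(y_{k-1}^-)$ with $u\cdot a\equiv v\cdot a$. Put
\[
\mu_v=\mu_Q(y_{k-1}^-)\asymp\lambda_k\prod_{i\in Q}p_i,\qquad Y=\sum_{v\in\mathcal V}(W'_v)_2,\qquad M=\sum_{v\in\mathcal V}\mu_v^2 .
\]
Since $\max p_i=O(\sum p_i/r)$, the sum of $\prod_{i\in Q}p_i$ over the $j$-sets $Q$ avoiding $\pi$ is $(1-o(1))(\omega/r)^j/j!$. By \eqref{slice} and Stirling's formula,
\[
M\ge\frac{c\lambda_k^2\,\omega^j}{r\,j!\,(j-1)!}\ge\frac{c\lambda_k^2}r\Big(\frac{e^2\omega}{j^2}\Big)^j\ge c\lambda_k^2(1+\sigma')^j\longrightarrow\infty .
\]

Proposition \ref{Moments} gives $\E Y=M+o(1)$. If $v\ne v'$, then $u-v\ne u'-v'$, since the negative parts differ. The proposition, with $Q_0$ the union of the two supports, then gives
\[
\E\,(W'_v)_2(W'_{v'})_2=\mu_v^2\mu_{v'}^2+O(e^{-cr}).
\]
The identity $(n)_2^2=(n)_4+4(n)_3+2(n)_2$ gives $\E\,(W'_v)_2^2=O(\mu_v^2+e^{-cr})$. Thus $Y$ has variance $O(M)$, and whp $Y\ge M/2$.

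Let $Y'$ count the quadruples $(v,u,u',z)$ in which $(v,u,u')$ is counted by $Y$, $z\in U_\emptyset(y_k^+)\setminus\{v,u,u'\}$ and $z\cdot a\equiv v\cdot a$. By Proposition \ref{Moments}, $\E Y'=O(\lambda_kM)+o(1)=o(M)$. So whp $Y>Y'$, and some triple counted by $Y$ admits no $z$. The degree $v\cdot a$ of this triple contains exactly three monomials, and $v$ is coprime to the other two. They form a fork.
\end{proof}

\section{The number of indispensable binomials}\label{S4}

To count generators we need the sharper bound of Lemma \ref{Net} for monomials of any support. We obtain it by the squaring argument of Rogers \cite{Rog2}.

\begin{lemma}\label{Cover}
If $\kappa\le e^{\sqrt r}$, then whp every monomial of minimal degree has weight at most $(1+3\eta)x$.
\end{lemma}

\begin{proof}
Put $t=\lceil\log_2\log N\rceil=O(\log r)$ and set the last $t$ generators aside, without conditioning on them. The others follow the same model, with parameters $\kappa'=(1+o(1))\kappa$ and $x'=(1+o(1))x$.

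In that model fix a pivot, a power $v$ of one other variable with weight $(1+o(1))x'$, and $b\in\Z$. Put $y=(1+\eta)x'$. Let $Z$ count the $z\in U_\emptyset(y)\setminus\{v\}$ with $(z-v)\cdot a\equiv b$. The number $\nu=\mu_\emptyset(y)$ is exponentially large in $r$, and Proposition \ref{Moments} gives $\E(Z)_i=(1+O(e^{-cr}))\nu^i$ for $i=1,2$. By Chebyshev's inequality, $Z=0$ with exponentially small probability. We now average over $b$. Whp, the proportion $f_0$ of classes modulo $m$ containing no element of $\A\cap[0,y]$ found in this way is at most $r^{-2}$.

Add the remaining generators one at a time, using each at most once. If $D$ is the set of classes missed so far and $a_n$ is the next generator, the new set is $D\cap(D+a_n)$. The residue of $a_n$ takes each value with probability at most $2/m$. So the proportions $f_i$ of missed classes satisfy $\E[f_{i+1}\mid f_i]\le2f_i^2$. With probability at least $1-2t/r$, we have $f_{i+1}\le rf_i^2$ at every step. Then $rf_t\le r^{-2^t}<1/N$, so no class is missed.

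Hence $\A$ contains every integer from $y+tN$ on, and every integer from $y+(t+r)N$ on is filled. Since $rN=o(x)$, the lemma follows.
\end{proof}

\begin{theorem}\label{Count}
In the setting of Theorem \ref{Threshold}, suppose that $\kappa\le e^{\sqrt r}$. Then whp every minimal system of binomial generators of $I_\A$ has
\[
(1+o(1))\binom{2r-3}{r-1}
\]
elements, of which all but $e^{o(r)}$ are indispensable. Moreover, whp $I_\A$ is not generic.
\end{theorem}

\begin{proof}
Since $\omega=o(r)$, Lemma \ref{Forks} and Proposition \ref{FewForks} show that whp only $e^{o(r)}$ elements are not indispensable.

Let $D_Q$ count the ordered pairs $(v,u)$ such that $X^v-X^u$ is indispensable and $v$ has support $Q$. Put $j=|Q|$, and let $\Omega$ be the event of Lemma \ref{Cover}. By \eqref{slice} and the estimates after it, $\E[D_Q;\Omega]=O(T_j)$ for $j\le2r/3$. We shall prove that
\begin{equation}\label{DQ}
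\E\big[\,|D_Q-T_j|\,;\Omega\big]=o(T_j)\qquad\text{uniformly for }r/3\le j\le2r/3 .
\end{equation}
This gives the count. Indeed,
\[
\sum_j\binom rj\binom{r-2}{j-1}=\binom{2r-2}{r-1}=2\binom{2r-3}{r-1},
\]
and the terms with $j<r/3$ or $j>2r/3$ are negligible in this sum. A pair with $j>2r/3$ is the reverse of one with $j<r/3$, and each binomial gives two pairs.

Fix $Q$, a pivot and a constant $L>1$. Let $\mathcal V$ be the set of monomials $v$ of support $Q$ with $1/L\le\lambda(\wt v)\le L$. By \eqref{slice} and Corollary \ref{Empty}, the monomials outside $\mathcal V$ contribute $O(T_j/L)+o(T_j)$ to $\E[D_Q;\Omega]$.

For $v\in\mathcal V$ of weight $y$, let $\mathcal U_v$ be the set of $u\in U_Q(y^-)$ for which the entries of $u-v$ have no common factor. Let $\mathcal Z_v$ be the set of $z\in U_\emptyset(y^-)$ with all $r-1$ coordinates positive. These sets make up all but a proportion $o(1)$ of $U_Q(y^+)$ and $U_\emptyset(y^+)$ respectively; for $\mathcal U_v$, use Lemma \ref{Matrix} with $s=1$. Let $W'_v$ and $Z_v$ count their elements congruent to $v$, that is, of degree $\equiv v\cdot a\pmod m$. Put
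\[
D'=\sum_{v\in\mathcal V}W'_v\,\mathbf 1_{Z_v=0},\qquad Y_k=\sum_{v\in\mathcal V}W'_v\,(Z_v)_k .
\]

The derivative of $V_Q(y)$, multiplied by $\mu_Q(y)$, is $(1+o(1))T_j\lambda'(y)$. The values of $V_Q$ at the two ends of the range of weights of $\mathcal V$ differ by a constant factor, because $j\asymp r$. So Proposition \ref{Moments} and \eqref{cubes} give, for fixed $k$,
\begin{equation}\label{EY}
\E Y_k=(1+o(1))\,T_j\int_{1/L}^L\lambda^k\,d\lambda .
\end{equation}

A pair $(v,u)$ with $v\in\mathcal V$ can be counted by only one of $D_Q$ and $D'$ for two reasons. Either $u\in U_Q(y^+)\setminus\mathcal U_v$, or some $z\in U_\emptyset(y^+)\setminus(\mathcal Z_v\cup\{u,v\})$ is congruent to $v$. By Proposition \ref{Moments}, the expected number of such pairs is $o(T_j)$.

Next we show that $Y_k$ has variance $o(T_j^2)$. Its square counts pairs of solutions $(v,u,z_1,\dots,z_k)$ and $(v',u',z'_1,\dots,z'_k)$. Those with $(v,u)=(v',u')$ contribute $O(T_j)$, by \eqref{EY}, and $T_j\to\infty$. In the other cases, $u-v$ and $u'-v'$ are distinct primitive vectors, both negative on $Q$, hence independent. If all $2k+2$ difference vectors are distinct, Proposition \ref{Moments} bounds the contribution by $(1+o(1))(\E Y_k)^2$.

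Suppose instead that two difference vectors coincide. Let $\theta(v,v')$ be the proportion of $z'\in\mathcal Z_{v'}$ with $z'+v\ge v'$. A coincidence $z-v=z'-v'$ forces $z'+v\ge v'$. A coincidence $z-v=u'-v'$ forces $v\ge v'$, and so $\theta(v,v')=1$; the remaining case is symmetric. Delete the repeated vectors, keeping $u$ and $u'$, and apply Proposition \ref{Moments}. The contribution is at most a constant times
\[
\sum_{v,v'\in\mathcal V}\mu_Q(\wt v)\,\mu_Q(\wt v')\big(\theta(v,v')+e^{-cr}\big).
\]
The factors $\mu_Q$ are all of the same order. The sets $\mathcal V$ and $\mathcal Z_{v'}$ have density bounded below in $U(Q,y)$ and $U_\emptyset(y)$, where $\lambda(y)=L$. Under the geometric laws for $v,v',z'$, the inequality $z'_i+v_i\ge v'_i$ fails with probability at least $c$, independently for each large $i\in Q$. So the average of $\theta$ is $O(e^{-cr})$, and the contribution is $o(T_j^2)$.

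Thus $Y_k/T_j\to\int_{1/L}^L\lambda^kd\lambda$ in mean. By the Bonferroni inequalities, $D'$ lies between consecutive partial sums of $\sum(-1)^kY_k/k!$. Hence $D'/T_j\to\int_{1/L}^Le^{-\lambda}d\lambda$ in mean. Letting $L\to\infty$ proves \eqref{DQ}.

For the last assertion, fix one set $Q$ with $j=\lfloor r/2\rfloor$ and a large index $i\notin Q\cup\{\pi\}$. Repeat the argument with the extra condition $u_i=0$, that is, with $U_{Q\cup\{i\}}$ in place of $U_Q$. By \eqref{mu}, this replaces $T_j$ by a quantity of order $T_j/\kappa$, which still tends to infinity. So whp some indispensable binomial does not involve $X_i$, and $I_\A$ is not generic.
\end{proof}

\section{A fixed number of generators}\label{S5}

When the number of generators is fixed and their size grows, genericity does prevail.

\begin{theorem}\label{Fixed}
Fix $d\ge1$ and $r>2d$, and let $\A$ be generated by the columns of a uniformly random matrix $A\in\{1,\dots,N\}^{d\times r}$. As $N\to\infty$, the probability that $I_\A$ is generic tends to $1$. In particular, so does the probability that it has a unique minimal system of binomial generators.
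\end{theorem}

\begin{proof}
Put $\kappa=N^{d/(r-d)}=o(N)$ and $\Lambda=\ker A\cap\Z^r$. Let $h$ be primitive, with $\|h\|_\infty=|h_1|=t\le N$, say. If a row of $A$ is orthogonal to $h$, then its last $r-1$ entries lie in a subgroup of index $t$ in $(\Z/t)^{r-1}$, and they determine the first entry. Hence $\Pr(h\in\Lambda)=O((tN)^{-d})$.

It follows that, for $R\le N$, the lattice $\Lambda$ contains a nonzero vector of norm at most $R$ with probability $O(R^{r-d}/N^d)$. It contains one with a zero coordinate with probability $O(R^{r-1-d}/N^d)$.

Fix $\eta>0$. Suppose that all maximal minors of $A$ have absolute value at least $\eta N^d$, and that all nonzero vectors of $\Lambda$ have norm at least $\eta\kappa$. The limit superior of the probability that this fails tends to $0$ with $\eta$. From now on, constants depend on $\eta$. The covolume of $\Lambda$ is $O(N^d)$. By Minkowski's second theorem, every point of $\ker A$ is within $O(\kappa)$ of $\Lambda$.

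Let $X^u-X^v$ belong to a minimal system, so that $u$ and $v$ are coprime, and put $g=u-v$. By Cramer's rule, any $r-d$ coordinates of a vector of $\ker A$ can be prescribed, and the other $d$ are then bounded by a constant times the largest of them. So the $d$ largest coordinates of $(u+v)/2$ are at least $c\|g\|$. Increase each of its other coordinates by a small constant times $\|g\|$, and correct these $d$. This gives a real point $w$ with $Aw=Au$ and all coordinates at least $c\|g\|$.

If $\|g\|>C\kappa$, some point of $u+\Lambda$ near $w$ is positive. Then the degree $Au$ is filled, which is impossible. So $\|g\|\le C\kappa$. The probability that $\Lambda$ has a nonzero vector of this size with a zero coordinate is $O(1/\kappa)$. Letting $\eta\to0$ proves genericity, which implies uniqueness \cite{PS}.
\end{proof}

\section{A small example}\label{S6}

Let $\A=\langle4,6,9\rangle$. The minimal degrees are $12$ and $18$. Degree $12$ contains only $X_1^3$ and $X_2^2$, so $X_1^3-X_2^2$ is indispensable. Degree $18$ contains
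\[
X_3^2,\qquad X_2^3,\qquad X_1^3X_2 .
\]
These monomials form a fork, and either $X_3^2-X_2^3$ or $X_3^2-X_1^3X_2$ completes a minimal system.

Here the isolated monomial is a power of one variable. In a random semigroup, the proof of Proposition \ref{FewForks} shows that whp there are no forks of this kind once $\kappa/r\to\infty$. Near the threshold, the forks found in the proof of Theorem \ref{Threshold} have an isolated monomial in about $\frac12\log r$ variables. They account for the factor $\log^2r$.

\begin{thebibliography}{99}

\bibitem{AHH} \textsc{I. Aliev, M. Henk, A. Hinrichs.} \emph{Expected Frobenius numbers.} J. Combin. Theory Ser. A \textbf{118} (2011), 525--531.

\bibitem{BS} \textsc{I. B\'ar\'any, H. Scarf.} \emph{Matrices with identical sets of neighbors.} Math. Oper. Res. \textbf{23} (1998), 863--873.

\bibitem{BoS} \textsc{J. Bourgain, Ya. G. Sinai.} \emph{Limit behaviour of large Frobenius numbers.} Russian Math. Surveys \textbf{62} (2007), 713--725.

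\bibitem{Bre} \textsc{H. Bresinsky.} \emph{On prime ideals with generic zero $x_i=t^{n_i}$.} Proc. Amer. Math. Soc. \textbf{47} (1975), 329--332.

\bibitem{BCMP} \textsc{E. Briales, A. Campillo, C. Mariju\'an, P. Pis\'on.} \emph{Minimal systems of generators for ideals of semigroups.} J. Pure Appl. Algebra \textbf{124} (1998), 7--30.

\bibitem{CKT} \textsc{H. Charalambous, A. Katsabekis, A. Thoma.} \emph{Minimal systems of binomial generators and the indispensable complex of a toric ideal.} Proc. Amer. Math. Soc. \textbf{135} (2007), 3443--3451.

\bibitem{DHKS} \textsc{J. A. De Loera, S. Ho\c{s}ten, R. Krone, L. Silverstein.} \emph{Average behavior of minimal free resolutions of monomial ideals.} arXiv:1802.06537.

\bibitem{DOW} \textsc{J. A. De Loera, C. O'Neill, D. Wilburne.} \emph{Random numerical semigroups and a simplicial complex of irreducible semigroups.} Electron. J. Combin. \textbf{25} (2018), P4.37.

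\bibitem{Eli} \textsc{S. Eliahou.} \emph{Courbes monomiales et alg\`ebre de Rees symbolique.} PhD Thesis, Universit\'e de Gen\`eve, 1983.

\bibitem{GO} \textsc{P. A. Garc\'{\i}a-S\'anchez, I. Ojeda.} \emph{Uniquely presented finitely generated commutative monoids.} Pacific J. Math. \textbf{248} (2010), 91--105.

\bibitem{Her} \textsc{J. Herzog.} \emph{Generators and relations of abelian semigroups and semigroup rings.} Manuscripta Math. \textbf{3} (1970), 175--193.

\bibitem{KMS} \textsc{N. Kravitz, S. Morales, C. Schildkraut.} \emph{Statistics of Erd\H{o}s--R\'enyi random numerical semigroups.} arXiv:2509.12862.

\bibitem{Mar} \textsc{J. Marklof.} \emph{The asymptotic distribution of Frobenius numbers.} Invent. Math. \textbf{181} (2010), 179--207.

\bibitem{OH} \textsc{H. Ohsugi, T. Hibi.} \emph{Indispensable binomials of finite graphs.} J. Algebra Appl. \textbf{4} (2005), 421--434.

\bibitem{OV} \textsc{I. Ojeda, A. Vigneron-Tenorio.} \emph{Indispensable binomials in semigroup ideals.} Proc. Amer. Math. Soc. \textbf{138} (2010), 4205--4216.

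\bibitem{PS} \textsc{I. Peeva, B. Sturmfels.} \emph{Generic lattice ideals.} J. Amer. Math. Soc. \textbf{11} (1998), 363--373.

\bibitem{Rog1} \textsc{C. A. Rogers.} \emph{Mean values over the space of lattices.} Acta Math. \textbf{94} (1955), 249--287.

\bibitem{Rog2} \textsc{C. A. Rogers.} \emph{Lattice coverings of space.} Mathematika \textbf{6} (1959), 33--39.

\bibitem{Sod} \textsc{A. S\"odergren.} \emph{On the Poisson distribution of lengths of lattice vectors in a random lattice.} Math. Z. \textbf{269} (2011), 945--954.

\bibitem{Str} \textsc{A. Str\"ombergsson.} \emph{On the limit distribution of Frobenius numbers.} Acta Arith. \textbf{152} (2012), 81--107.

\bibitem{TA} \textsc{A. Takemura, S. Aoki.} \emph{Some characterizations of minimal Markov basis for sampling from discrete conditional distributions.} Ann. Inst. Statist. Math. \textbf{56} (2004), 1--17.

\end{thebibliography}
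\end{document}
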